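\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{pf}[1][Proof]{\smallskip\noindent{\it #1: \ }}{\hfill$\square$\medskip}

\newcommand{\field}{{\bf k}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Ht}{\tilde{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\reg}{reg}

\title{Face rings modulo arbitrary linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a face ring modulo $m$ arbitrary linear forms, over any
field, has finite local cohomology. Novik and Swartz did this for generic
forms. The criterion comes from a Hochster-type formula that holds in all
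degrees. For part of a system of parameters it is topological outside one
extreme case. In that case, for every $m\geq 2$, the complex and the matroid
of the forms are shown not to determine the answer.
\end{abstract}

\section{Introduction}

Hochster's formula expresses the local cohomology of the face ring
$\field[\Delta]$ through the cohomology of the links of $\Delta$. It explains
both Reisner's description of Cohen--Macaulay complexes \cite{Reisner} and
Schenzel's description of Buchsbaum complexes \cite{Sch}. Novik and Swartz
\cite{NS} brought singularities of every dimension into this picture. They
proved that, for pure $\Delta$, the quotient of $\field[\Delta]$ by $m$ generic
linear forms has finite local cohomology exactly when all singular faces have
dimension below $m$. They also computed the Hilbert functions of its higher
local cohomology modules in negative degrees. Miller, Novik and Swartz
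\cite{MNS} removed purity and extended the criterion to graded modules, again
for generic forms. Finer results for isolated singularities appear in
\cite{NS2, Saw}.

What if the forms are not generic? The class of quotients then becomes much
larger: it contains every quotient of a polynomial ring by an ideal generated
by products of linear forms. In this note we find the analogue of the
Novik--Swartz criterion for all of them, with no hypothesis on the forms, the
complex or the field. The faces of dimension at least $m$ are replaced by the
faces that are unions of circuits of the coefficient matrix. The cohomology of
a link is replaced by a finite-dimensional graded version that takes the forms
into account. With these changes Hochster's formula survives, in every degree.
One would like the resulting criterion to depend only on $\Delta$ and the
matroid of the forms. For part of a system of parameters we prove that it does,
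except in one extreme case, and we show that this exception cannot be removed.

Our graded cohomology is defined by a complex of a familiar kind. For $m=0$ it
is the partition complex of Adiprasito and Yashfe \cite{AY}. In general it is
modeled on Yuzvinsky's cohomology of local sheaves on arrangement lattices
\cite{Yuz}; see also \cite{Muck}, and \cite{CT} for a related complex attached
to a subspace arrangement. Hochster-type decompositions for rings built from
posets were obtained in \cite{BBR, ABZ} under acyclicity assumptions, which we
do not make. For monomial ideals, Hochster's formula and the criterion for
finite local cohomology are due to Takayama \cite{Tak}.

Section \ref{prelim} contains the definitions and the three theorems.
Section \ref{example} works out the example behind the negative result.
The formula and the main theorem are proved in Section \ref{proof}, and systems
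of parameters are treated in Section \ref{parameters}.

\section{Preliminaries} \label{prelim}

Our references are \cite{BrHe, St96} for face rings and \cite{Oxley} for
matroids. Let $\field$ be any field, $S=\field[x_1,\dots,x_n]$ and
$\m=(x_1,\dots,x_n)$. Let $\Delta$ be a $(d-1)$-dimensional simplicial complex
on $[n]$. It need not be pure, and an element of $[n]$ need not be a vertex.
Put $x_F=\prod_{t\in F}x_t$, $I_\Delta=(x_F : F\notin\Delta)$ and
$\field[\Delta]=S/I_\Delta$. For $F\subseteq[n]$ let
$$
\st F=\{G : G\cup F\in\Delta\},\qquad
\lk F=\{G\in\st F : G\cap F=\emptyset\}.
$$
We view $\st F$ as a complex on $[n]$ and $\lk F$ as a complex on $[n]-F$.
If $F\notin\Delta$, then $\field[\st F]=0$. As in \cite{NS}, a face $F$ is
{\it singular} if $\Ht^i(\lk F;\field)\neq0$ for some $i<d-1-|F|$. A graded
ring of Krull dimension $e$ has {\it finite local cohomology} if its modules
$H^l_\m$ are finite-dimensional over $\field$ for all $l<e$.

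Let $\Theta=(\theta_1,\dots,\theta_m)$ be any sequence of linear forms,
$\theta_p=\sum_t a_{t,p}x_t$. The {\it rank} $\rk F$ of $F\subseteq[n]$ is the
rank of the rows of the matrix $(a_{t,p})$ indexed by $F$. Its {\it nullity} is
$\nu(F)=|F|-\rk F$. A set is {\it independent} if its nullity is zero, and a
{\it circuit} is a minimal dependent set. A set is {\it cyclic} if it is a
union of circuits, that is, if each of its rows is in the span of its other
rows. The empty set is the only cyclic set of nullity zero. We study the rings
$$
R=\field[\Delta]/(\Theta) \qquad\mbox{and}\qquad R_F=\field[\st F]/(\Theta).
$$
Every minimal prime of $R$ has the form $P_F=(\Theta)+(x_t : t\notin F)$ for a
facet $F$, and $S/P_F$ is a polynomial ring in $\nu(F)$ variables. So the Krull
dimension of $R$ is
\begin{equation} \label{dim}
e=\max\{\nu(F) : F\in\Delta\}.
\end{equation}

For a face $Z$, let $\Theta_Z$ be a basis of the space of those linear
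combinations of $\theta_1,\dots,\theta_m$ that involve no $x_t$ with $t\in Z$.
It has at most $m-\rk Z$ members, and its rank function on $[n]-Z$ is
$G\mapsto\rk(G\cup Z)-\rk Z$. Thus if $Z$ is cyclic, $Y\mapsto Y-Z$ is a
bijection from the cyclic faces containing $Z$ to the cyclic faces of the pair
$(\lk Z,\Theta_Z)$.

Let $C_1,\dots,C_s$ be the circuits that are faces of $\Delta$, and put
$C_J=\bigcup_{j\in J}C_j$ for $J\subseteq[s]$. Define a complex $T$ of graded
modules by $T^p=\bigoplus_{|J|=p}R_{C_J}$:
$$
T:\qquad 0\to R\to\bigoplus_{j}R_{C_j}\to\bigoplus_{i<j}R_{C_i\cup C_j}\to\cdots.
$$
For $j\notin J$, the component $R_{C_J}\to R_{C_J\cup C_j}$ of the differential
is the natural surjection times $(-1)^{|\{i\in J\,:\,i<j\}|}$. Set
$$
\Ht^i(\Delta;\Theta):=H^{i+1}(T).
$$
We call a cyclic face $Z$ {\it $\Theta$-nonsingular} if
$\Ht^i(\lk Z;\Theta_Z)=0$ for all $i<e-1-\nu(Z)$. Here is our main result.

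\begin{theorem} \label{main}
For any field $\field$, any complex $\Delta$ and any linear forms
$\theta_1,\dots,\theta_m$, the following are equivalent.
\begin{enumerate}
\item[(a)] $R=\field[\Delta]/(\theta_1,\dots,\theta_m)$ has finite local
cohomology.
\item[(b)] Every nonempty cyclic face is $\Theta$-nonsingular.
\item[(c)] For all $l<e$, $H^l_\m(R)$ is concentrated in degrees $0,1,\dots,m$.
\item[(d)] $H^l_\m(R)_{-l}=0$ for all $0<l<e$.
\item[(e)] For every circuit $C\in\Delta$, the ring $\field[\lk C]/(\Theta_C)$
is Cohen--Macaulay of Krull dimension $e-1$.
\end{enumerate}
When they hold, $H^l_\m(R)\cong\Ht^{l-1}(\Delta;\Theta)$ as graded modules for
all $l<e$.
\end{theorem}

The theorem rests on the following formula, in which
$\Hilb(M)=\sum_j(\dim_\field M_j)\lambda^j$.

\begin{theorem} \label{formula}
For any $\field$, $\Delta$ and $\Theta$, the modules $\Ht^i(\Delta;\Theta)$ are
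finite-dimensional and concentrated in degrees $0,1,\dots,m$. For every $l$,
\begin{equation} \label{Hochster}
\Hilb\big(H^l_\m(R)\big)=\sum_{\substack{Z\in\Delta\\ Z\text{ cyclic}}}
\left(\frac{\lambda^{-1}}{1-\lambda^{-1}}\right)^{\nu(Z)}
\Hilb\big(\Ht^{l-\nu(Z)-1}(\lk Z;\Theta_Z)\big).
\end{equation}
\end{theorem}

Let us see how this contains the known results. The degree zero part of $T$ is
the augmented cochain complex of the simplicial complex
$\{J\subseteq[s] : C_J\in\Delta\}$. When $m=0$ the $C_j$ are the vertices, so
this complex is $\Delta$, and by Theorem \ref{formula} no other degree
contributes. Hence in that case $\Ht^i(\Delta;\Theta)$ is just
$\Ht^i(\Delta;\field)$, and (\ref{Hochster}) is Hochster's formula.

Suppose next that $m<d$ and that any $m$ rows of $(a_{t,p})$ are independent,
as happens for generic forms. The nonempty cyclic faces are then the faces $F$
with $|F|>m$. For these, $\nu(F)=|F|-m$ and $\Theta_F$ is empty. Also $e=d-m$.
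So such a face is $\Theta$-nonsingular if and only if it is not singular, and
(a)$\Leftrightarrow$(b) becomes the theorem of \cite{NS, MNS}. The coefficient
of $\lambda^{-i}$ in (\ref{Hochster}), for $i>0$, is the enumerative formula of
\cite[Lemma 4.3]{NS}. The term $Z=\emptyset$ supplies the nonnegative degrees.

The range in (c), known for generic forms from \cite{MNS}, cannot be shortened.
The ring $\field[x,y,z,w]/\big((x^{m+1},y)\cap(z,w)\big)$ is the quotient of its
polarization by $m$ linear forms. It has Krull dimension two, and the
Mayer--Vietoris sequence gives $H^1_\m\cong\field[x]/(x^{m+1})$.

The positive degrees of $\Ht^i(\Delta;\Theta)$ are defined by linear algebra
rather than topology. Our last theorem says when they can be avoided. We say
that $\Theta$ is {\it part of an l.s.o.p.} (linear system of parameters) if
$e=d-m$. Let $\sigma$ be the largest nullity of a singular face, with $\sigma=0$
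if there is none. By (\ref{dim}), $\sigma\le e$.

\begin{theorem} \label{lsop}
Let $\Theta$ be part of an l.s.o.p.\ for $\field[\Delta]$.
\begin{enumerate}
\item If $\sigma=0$, then $R$ has finite local cohomology.
\item If $0<\sigma<d-m$, then $R$ does not have finite local cohomology.
\item If $\sigma=d-m$, both outcomes can occur for the same complex and matroid.
Precisely, let $\field$ be infinite, $m\ge2$ and $d\ge m+2$. There are a pure
$(d-1)$-dimensional complex and two sequences of $m$ linear forms, each part of
an l.s.o.p.\ and with the same rank function, such that exactly one of the two
quotients has finite local cohomology.
\end{enumerate}
\end{theorem}

Thus, as long as no singular face has nullity $d-m$, the ring $R$ has finite
local cohomology if and only if {\it every singular face is independent}. The
range of $m$ and $d$ in part 3 is the largest possible. Indeed, a single form is
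determined by its rank function up to rescaling the variables, and a ring of
Krull dimension at most one always has finite local cohomology.

\section{A one-dimensional quotient} \label{example}

We begin with a case that can be computed by hand and that proves part 3 of
Theorem \ref{lsop}. In this section $\field$ is infinite, and each variable
carries the name of its vertex.

Let $\Gamma$ have vertices $z_1,\dots,z_4$, a vertex $v_{ij}=v_{ji}$ for each
unordered pair of distinct $i,j\in[4]$, and a vertex $w_{ij}$ for each ordered
pair. Its facets are the twelve triangles $\{z_i,v_{ij},w_{ij}\}$. Given six
distinct scalars $a_{ij}=a_{ji}$, put
$$
\theta_1=\sum_{i<j}v_{ij},\qquad
\theta_2=\sum_{i<j}a_{ij}v_{ij}+\sum_{i\ne j}w_{ij}.
$$
The rows of $z_i$, $v_{ij}$ and $w_{ij}$ are $(0,0)$, $(1,a_{ij})$ and $(0,1)$.
So the rank function does not depend on the scalars, and every facet has
nullity one. Hence $Q=\field[\Gamma]/(\theta_1,\theta_2)$ has Krull dimension
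one. Let $Q_i=\field[\st z_i]/(\theta_1,\theta_2)$ and
$\bar Q=Q/(z_1,\dots,z_4)$.

In $\field[\Gamma]/(z_1,\dots,z_4)$ we have $v_{ij}\theta_1=v_{ij}^2$,
$w_{ij}\theta_1=v_{ij}w_{ij}$ and $w_{ij}\theta_2=a_{ij}v_{ij}w_{ij}+w_{ij}^2$.
Therefore $\bar Q$ vanishes in degrees two and higher. The element $z_i$
annihilates the kernel of $Q\to Q_i$ and is a nonzerodivisor on $Q_i$. It
follows that
$$
H^0_\m(Q)=\ker\Big(Q\to\bigoplus_{i=1}^4Q_i\Big).
$$
The forms do not involve the $z_i$, so this map respects the grading by their
exponents, and $Q=\bar Q\oplus\bigoplus_iz_iQ$. As $z_iQ$ injects into $Q_i$,
the kernel lies in $\bar Q$, and hence in its part of degree one.

A linear form in the $v$'s and $w$'s vanishes in $Q_i$ if and only if it agrees
with some $\alpha_i\theta_1+\beta_i\theta_2$ on $\st z_i$. Two of these stars
meet only in the vertex $v_{ij}$. So $H^0_\m(Q)$ is the space of solutions of
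\begin{equation} \label{system}
\alpha_i+a_{ij}\beta_i=\alpha_j+a_{ij}\beta_j\qquad(1\le i<j\le4),
\end{equation}
modulo the constant solutions, those with $(\alpha_i,\beta_i)$ independent
of $i$.

Choose $c_1,\dots,c_4\in\field$ whose six pairwise sums are distinct. For
$a_{ij}=c_i+c_j$ there is the nonconstant solution
$(\alpha_i,\beta_i)=(-c_i^2,c_i)$, so $Q$ is not Cohen--Macaulay. Now change
$a_{34}$ alone, keeping the six scalars distinct. The other five equations have
a three-dimensional solution space: $\alpha_1,\beta_1,\beta_2$ determine
$\alpha_2$, and then they determine $(\alpha_i,\beta_i)$ for $i=3,4$ because
$a_{1i}\ne a_{2i}$. This space is spanned by the constants and $(-c_i^2,c_i)$.
For the latter, the sixth equation of (\ref{system}) reads
$(c_3-c_4)(a_{34}-c_3-c_4)=0$, which is now false. So for the new scalars $Q$
is Cohen--Macaulay.

\begin{pf}[Proof of Theorem \ref{lsop}, part 3}]
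Put $r=d-m-1\ge1$. Let $\Delta$ be the join of $\Gamma$ with a simplex on new
vertices $u_1,\dots,u_r,y_3,\dots,y_m$, and let $\theta_p=y_p$ for $p\ge3$. Then
$\Delta$ is pure of dimension $d-1$, and $R=Q[u_1,\dots,u_r]$ has Krull dimension
$d-m$. For the second choice of scalars $R$ is Cohen--Macaulay. For the first,
$H^r_\m(R)\cong H^0_\m(Q)\otimes_\field H^r_\m(\field[u_1,\dots,u_r])$ is
infinite-dimensional. Finally, $\{z_1,u_1,\dots,u_r,y_3,\dots,y_m\}$ has nullity
$d-m$ and is singular, since its link consists of three disjoint edges.
\end{pf}

\section{Proof} \label{proof}

We work over $A=S/(\Theta)$, which is a polynomial ring. The ideal $I_{\st F}$
is generated by the $x_G$ with $G\cap F=\emptyset$ and $G\cup F\notin\Delta$.
For any $Y,Z\subseteq[n]$ we have $I_{\st(Y\cup Z)}=I_{\st Y}:x_Z$. Hence
\begin{equation} \label{kill}
x_Z \mbox{ annihilates the kernel of the surjection } R_Y\to R_{Y\cup Z}.
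\end{equation}
Once a cyclic face $Z$ is fixed, a prime will mark the objects attached to the
pair $(\lk Z,\Theta_Z)$. For instance, $A'=\field[x_t : t\notin Z]/(\Theta_Z)$
and $R'=\field[\lk Z]/(\Theta_Z)$. The reason for using cyclic faces is the
following product structure.

\begin{lemma} \label{product}
Let $Z$ be a cyclic face. Then $A$ is a polynomial ring in $\nu(Z)$ variables
over $A'$, and $x_Z$ is a nonzerodivisor on $A\otimes_{A'}M$ for every
$A'$-module $M$. For $Y\supseteq Z$ we have $R_Y=A\otimes_{A'}R'_{Y-Z}$,
compatibly with the natural surjections.
\end{lemma}

\begin{pf}
By the definition of $\Theta_Z$, the map $A'_1\to A_1$ is injective. Its cokernel
is the span of the $x_t$, $t\in Z$, modulo the restrictions of the $\theta_p$ to
$Z$, and so has dimension $\nu(Z)$. This gives the first claim.

Let $t\in Z$. If $x_t\in A'_1$, then some combination of the $\theta_p$
restricts to $x_t$ on $Z$. Row $t$ is then not in the span of the other rows of
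$Z$, contrary to $Z$ being cyclic. So $x_t$ can be chosen as one of the $\nu(Z)$
variables, and it is a nonzerodivisor on $A\otimes_{A'}M$. Hence so is the
product $x_Z$. The last claim follows from the description of the generators of
$I_{\st Y}$.
\end{pf}

We also need an upper bound on degrees. Its proof is independent of what comes
next and is given at the end of the section.

\begin{lemma} \label{bound}
$H^l_\m(R)_j=0$ for all $l$ and all $j>m$.
\end{lemma}

It is convenient to dualize. Let $N$ be the Krull dimension of $A$, and for a
finitely generated graded $A$-module $M$ put
$$
K^l_A(M)=\Ext_A^{N-l}(M,A(-N)).
$$
By graded local duality \cite[Section 3.6]{BrHe}, this is the graded
$\field$-dual $H^l_\m(M)^\vee$. For a cyclic face $Z$ and a finitely generated
graded $A'$-module $M$, flat base change gives an isomorphism, natural in $M$,
\begin{equation} \label{base}
K^l_A(A\otimes_{A'}M)\cong
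\big(A\otimes_{A'}K_{A'}^{l-\nu(Z)}(M)\big)(-\nu(Z)).
\end{equation}

Fix $l$ and let $E=K^l_A(R)$. For a cyclic set $Z$, let $E_Z$ be the image of
$K^l_A(R_Z)\to E$; it is zero if $Z\notin\Delta$. Note that $E_\emptyset=E$ and
that $E_Y\subseteq E_Z$ when $Y\supseteq Z$. Put
$$
E_{>Z}=\sum_{Y\supsetneq Z,\ Y\text{ cyclic}}E_Y,\qquad G^l_Z=E_Z/E_{>Z},
$$
and choose a graded vector space complement $U_Z$ of $E_{>Z}$ in $E_Z$.

\begin{lemma} \label{filtration}
Let $Z$ be a cyclic face.
\begin{enumerate}
\item The map $K^l_A(R_Z)\to E$ is injective.
\item $G^l_Z\cong\big(A\otimes_{A'}(G')^{l-\nu(Z)}_\emptyset\big)(-\nu(Z))$.
\item $E_Z=\bigoplus_YU_Y$, where $Y$ runs over the cyclic faces containing $Z$.
\end{enumerate}
Moreover, $E$ has a filtration by graded submodules whose factors are the
modules $G^l_Z$, one for each cyclic face $Z$.
\end{lemma}

\begin{pf}
By (\ref{kill}) and the long exact sequence of $\Ext$, the element $x_Z$
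annihilates the kernel and the cokernel of
$K^l_A(R_{Y\cup Z})\to K^l_A(R_Y)$ for every $Y$. By Lemma \ref{product} and
(\ref{base}), $x_Z$ is a nonzerodivisor on $K^l_A(R_Z)$. So the statement on
kernels, with $Y=\emptyset$, proves part 1. The statement on cokernels gives
\begin{equation} \label{push}
x_ZE_Y\subseteq E_{Y\cup Z}\qquad\mbox{for all cyclic } Y.
\end{equation}

By part 1, $G^l_Z$ is the cokernel of
$\bigoplus_YK^l_A(R_Y)\to K^l_A(R_Z)$, where $Y$ runs over the cyclic faces
properly containing $Z$. The sets $Y-Z$ are exactly the nonempty cyclic faces of
$(\lk Z,\Theta_Z)$. So Lemma \ref{product} and (\ref{base}) give part 2. In
particular, $x_Z$ is a nonzerodivisor on $G^l_Z$.

List the cyclic faces as $Z_1,Z_2,\dots$ in order of weakly decreasing size, and
let $E^{(k)}=E_{Z_1}+\dots+E_{Z_k}$. We claim that
\begin{equation} \label{meet}
E_{Z_k}\cap E^{(k-1)}=E_{>Z_k}.
\end{equation}
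The inclusion $\supseteq$ follows from the choice of order. Conversely, let $g$
belong to the left side. For $i<k$ the cyclic set $Z_i\cup Z_k$ properly contains
$Z_k$, so $x_{Z_k}g\in E_{>Z_k}$ by (\ref{push}). Since $x_{Z_k}$ is a
nonzerodivisor on $G^l_{Z_k}$, we get $g\in E_{>Z_k}$.

By (\ref{meet}), $E^{(k)}/E^{(k-1)}\cong G^l_{Z_k}$. This is the required
filtration, and it shows that the sum of all the $U_Y$ is direct. Descending
induction on $|Z|$ shows that the $U_Y$ with $Y\supseteq Z$ span $E_Z$, which
proves part 3.
\end{pf}

It remains to identify the factor that belongs to the empty face.

\begin{lemma} \label{empty}
The graded module $\Ht^{l-1}(\Delta;\Theta)$ is finite-dimensional and is
isomorphic to the submodule $(G^l_\emptyset)^\vee$ of $H^l_\m(R)$.
\end{lemma}

\begin{pf}
Fix $j\in[s]$ and separate the summands of $T$ according to whether $j\in J$.
Up to shift and signs, this exhibits $T$ as the cone of the chain map with
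components $R_{C_J}\to R_{C_J\cup C_j}$, $j\notin J$. By (\ref{kill}) these
become isomorphisms when $x_{C_j}$ is inverted. Hence $H^*(T)$ is annihilated by
a power of the ideal $(x_{C_1},\dots,x_{C_s})$ of $R$. The quotient of $R$ by
this ideal is $\field[\Delta_0]/(\Theta)$, where $\Delta_0$ consists of the
independent faces. It has Krull dimension zero by (\ref{dim}). So $H^*(T)$ is
finite-dimensional.

Now tensor $T$ with the \v{C}ech complex on $x_1,\dots,x_n$ and compare the two
spectral sequences of this bounded double complex. Since
$H^q_\m(H^p(T))$ equals $H^p(T)$ for $q=0$ and vanishes for $q>0$, the total
cohomology is $H^*(T)$. The first page of the other spectral sequence has terms
$H^q_\m(T^p)$. By Lemma \ref{filtration}(1), its row $q=l$ is dual to
$$
\cdots\to\bigoplus_{|J|=2}E_{C_J}\to\bigoplus_{|J|=1}E_{C_J}\to E\to0,
$$
where the maps are signed inclusions. By Lemma \ref{filtration}(3), this complex
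of vector spaces is a direct sum over the cyclic faces $Y$. The summand of $Y$ is
$U_Y$ tensored with the augmented chain complex of the full simplex on
$\{j : C_j\subseteq Y\}$. That summand is exact unless $Y=\emptyset$. So the
displayed complex is exact except at $E$, where its homology is $G^l_\emptyset$.
This holds for every $l$. The second page is therefore concentrated in the column
$p=0$, and $H^l(T)\cong(G^l_\emptyset)^\vee$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{formula}]
The terms of $T$ vanish in negative degrees, and hence so does
$\Ht^i(\Delta;\Theta)$. It is finite-dimensional by Lemma \ref{empty}, and it
vanishes in degrees above $m$ by Lemmas \ref{empty} and \ref{bound}. Applying
Lemma \ref{empty} to $(\lk Z,\Theta_Z)$ turns Lemma \ref{filtration}(2) into
\begin{equation} \label{factor}
G^l_Z\cong\Big(A\otimes_{A'}\Ht^{l-\nu(Z)-1}(\lk Z;\Theta_Z)^\vee\Big)(-\nu(Z)).
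\end{equation}
These are the factors of a filtration of $H^l_\m(R)^\vee$. Adding their Hilbert
series and replacing $\lambda$ by $\lambda^{-1}$ gives (\ref{Hochster}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
All terms of (\ref{Hochster}) have nonnegative coefficients. Suppose that (b)
holds and that $l<e$. Then $G^l_Z=0$ for all $Z\ne\emptyset$, so
$H^l_\m(R)\cong\Ht^{l-1}(\Delta;\Theta)$ by Lemma \ref{empty}. Thus (a), (c) and
(d) hold.

Suppose that (b) fails. Then $\Ht^{l-\nu(Z)-1}(\lk Z;\Theta_Z)\neq0$ for some
$l<e$ and some nonempty cyclic face $Z$, and necessarily $1\le\nu(Z)\le l$. This
module lives in nonnegative degrees. So its term in (\ref{Hochster}) has a
positive coefficient at $\lambda^j$ for every $j\le-\nu(Z)$, and in particular
for $j=-l$. Thus (a), (c) and (d) all fail.

Finally, let $C\in\Delta$ be a circuit. By Lemma \ref{product}, $R_C$ is a
polynomial ring in one variable over $\field[\lk C]/(\Theta_C)$. It is a nonzero
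quotient of $R$, so it is Cohen--Macaulay of Krull dimension $e$ if and only if
$K^l_A(R_C)=0$ for all $l<e$. By Lemma \ref{filtration} and (\ref{factor}), this
happens if and only if every cyclic face containing $C$ is $\Theta$-nonsingular.
Every nonempty cyclic face contains a circuit, so (b) and (e) are equivalent.
\end{pf}

The next consequence was known for monomial ideals, where part 1 is due to
Takayama \cite{Tak} and part 2 to Kummini and Murai \cite{KM}.

\begin{corollary}
Let $I$ be a proper ideal of a polynomial ring $A$ that is generated by products
of linear forms.
\begin{enumerate}
\item $H^l_\m(A/I)$ is finite-dimensional if and only if it vanishes in negative
degrees.
\item If $K^l_A(A/I)\neq0$, then $\reg K^l_A(A/I)\le\dim K^l_A(A/I)$.
\end{enumerate}
\end{corollary}

\begin{pf}
Take one variable $x_t$ for each occurrence of a linear factor in a generator of
$I$, and one for each variable of $A$. The resulting surjection $S\to A$ has a
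kernel generated by linear forms $\Theta$, and $I$ is the image of a squarefree
monomial ideal $I_\Delta$. So $A/I=\field[\Delta]/(\Theta)$. Both conditions in
part 1 say that only $Z=\emptyset$ contributes to (\ref{Hochster}). For part 2,
a nonzero module (\ref{factor}) has Krull dimension $\nu(Z)$. Its regularity is
at most $\nu(Z)$, because $\Ht^{l-\nu(Z)-1}(\lk Z;\Theta_Z)^\vee$ has finite
length and lives in nonpositive degrees. The regularity of a filtered module is
at most the largest regularity of a factor, and its dimension is the largest
dimension of a factor.
\end{pf}

We now supply the postponed proof.

\begin{pf}[Proof of Lemma \ref{bound}]
We use induction on the number of faces of $\Delta$, for all $\Theta$ at once.

\smallskip\noindent{\bf Case 1:} every face is independent. Consider a monomial
with support $F\in\Delta$ in which $x_t$ has exponent at least two. Some
combination of the $\theta_p$ restricts to $x_t$ on $F$. Using it to replace one
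factor $x_t$, we rewrite the monomial in $R$ as a combination of monomials with
strictly larger support. Hence $R$ is spanned by the $x_F$ with $F\in\Delta$, and
these have degree $|F|=\rk F\le m$. So $R=H^0_\m(R)$ vanishes in degrees above
$m$, and the other local cohomology modules are zero.

\smallskip\noindent{\bf Case 2:} some circuit $C$ is a face. Let
$\cost C=\{G\in\Delta : G\not\supseteq C\}$. By (\ref{kill}) we have a sequence
$$
0\to R_C(-|C|)\stackrel{\cdot x_C}{\longrightarrow}R\to
\field[\cost C]/(\Theta)\to0.
$$
It is exact on the left, since following the first map by $R\to R_C$ gives
multiplication by $x_C$, which is injective by Lemma \ref{product}. Exactness
elsewhere is clear. The inductive hypothesis applies to $\cost C$. It also
applies to $R'=\field[\lk C]/(\Theta_C)$, and $\Theta_C$ has at most $m-|C|+1$
members. As $R_C=R'[y]$, we have
$$
H^l_\m(R_C)\cong H^{l-1}_\m(R')\otimes_\field y^{-1}\field[y^{-1}],
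$$
and this vanishes in degrees above $m-|C|$. So the local cohomology of both outer
terms vanishes in degrees above $m$, and the long exact sequence finishes the
proof.
\end{pf}

\section{Systems of parameters} \label{parameters}

In this section $e=d-m$. Reisner's criterion \cite{Reisner}, applied to the link
of a face $Z$, says that $\field[\st Z]$ is Cohen--Macaulay of Krull dimension
$d$ if and only if no face containing $Z$ is singular. When this is so,
$\dim R_Z\le d-m$ forces $\Theta$ to be a regular sequence on $\field[\st Z]$,
and $R_Z$ is Cohen--Macaulay of Krull dimension $e$. The example of Section
\ref{example} shows that the converse can fail. Away from the extreme case it
holds.

\begin{lemma} \label{lift}
Assume that no singular face has nullity $e$. If $C\in\Delta$ is a circuit and
$R_C$ is Cohen--Macaulay of Krull dimension $e$, then no face containing $C$ is
singular.
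\end{lemma}

\begin{pf}
Let $B=\field[\st C]$, so that $R_C=B/(\Theta)$. Consider the natural surjection
onto the associated graded ring,
$$
\varphi:R_C[X_1,\dots,X_m]\to\bigoplus_{k\ge0}(\Theta)^kB/(\Theta)^{k+1}B,
\qquad X_p\mapsto\theta_p.
$$
We use two standard facts \cite[Theorems 16.2 and 16.3]{Mat}. For a regular
sequence the corresponding map is an isomorphism. Conversely, in a positively
graded ring, forms of positive degree for which it is an isomorphism are a
regular sequence.

Let $P$ be an associated prime of $R_C$. Since $R_C$ is Cohen--Macaulay,
$P=P_F$ for a facet $F\supseteq C$ with $\nu(F)=e$. Let $Z$ be the union of the
circuits contained in $F$. Then $Z\supseteq C$ and $\nu(Z)=e$. Each $t\in Z$
occurs in a linear dependence among the rows of $F$, so $x_t\notin P$. Thus
$x_Z\notin P$, and $B_P=\field[\st Z]_P$. Every face containing $Z$ has nullity
$e$ and so is not singular. Hence $\Theta$ is a regular sequence on
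$\field[\st Z]$, and therefore on $B_P$. It follows that $(\ker\varphi)_P=0$.

Now $\ker\varphi$ is a submodule of a free $R_C$-module, so all its associated
primes are associated primes of $R_C$. Therefore $\ker\varphi=0$, and $\Theta$ is
a regular sequence on $B$. So $B$ is Cohen--Macaulay of Krull dimension $m+e=d$,
and Reisner's criterion applies.
\end{pf}

\begin{pf}[Proof of Theorem \ref{lsop}, parts 1 and 2]
By Theorem \ref{main}(e) and Lemma \ref{product}, $R$ has finite local cohomology
if and only if $R_C$ is Cohen--Macaulay of Krull dimension $e$ for every circuit
$C\in\Delta$. If $\sigma=0$, then no singular face contains a circuit, and this
condition holds by the first paragraph of the section. If $0<\sigma<d-m$, then
some singular face contains a circuit $C$, and the condition fails for $C$ by
Lemma \ref{lift}.
\end{pf}

\end{document}
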